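# Non-perturbative renormalization flow and the exact thermodynamics of hot scalar field theory: error bounds to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local potential approximation to the renormalization flow of massless $\varphi^4$ theory is known to reproduce the formal thermal perturbation series through order $g^3$. We show that closed flow equations reproduce the *exact* lattice theory to any order. Truncating the flow at skeleton diagrams with $n\ge2$ vertices gives the squared screening mass with an error $g^{n+3}T^2$ and the pressure with an error $g^{n+4}T^4$, up to powers of $\ln(\Lambda/T)$. These bounds are proved for a one-component field at small coupling, with the vacuum exactly massless and the cut-off in the range $g^{-2}\le\Lambda/T\le\exp(g^{-\theta})$. They imply that resummed thermal perturbation theory is asymptotic in this range. We also find that no regulator can make the local potential approximation correct at order $g^4\ln g$.

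## I. Introduction

The weak coupling expansion of a hot massless field is not an ordinary perturbation series. Its infrared divergences are removed by a screening mass of order $gT$, which is itself produced by the interaction. For the scalar theory the resummed series has been pushed far. The pressure is known to order $g^8\ln g$ [2–5] and the squared screening mass to order $g^6$ [3,6]. The poor convergence of these series has prompted reorganizations such as screened perturbation theory [7] and two-particle irreducible (2PI) approximations [8].

Blaizot, Ipp, Méndez-Galain and Wschebor [1] studied this problem with the non-perturbative renormalization group (NPRG). They showed that the local potential approximation (LPA) agrees with perturbation theory through order $g^3$, and found numerically that it extrapolates smoothly to larger couplings. Momentum dependent self-energies were later included numerically [9]. The 2PI approximations have also been recast as closed flow equations [10].

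In all these works, accuracy is judged against a formal series or another approximation. The all-order renormalization theorem at finite temperature [11] likewise concerns formal series. We know of no bound on the distance between any of these approximations and the functional integral itself. The question has gained interest because the consistency of thermal perturbation theory has been challenged [12].

The purpose of this paper is to obtain such bounds, to every order. The closest earlier work is that of Brydges, Fröhlich and Sokal [13] and of Bovier and Felder [14], who combined skeleton inequalities with the Schwinger–Dyson equation to control massive theories in two and three dimensions. We borrow their inequalities. Here, however, the theory is four dimensional and its vacuum is critical. The mass that makes the expansion possible must be shown to exist, and it is a small difference of quadratically divergent terms. The rigorous renormalization group results in four dimensions that we know of [15] treat infinite volume or tori, where the thermal crossover to three dimensions does not occur.

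The paper is organized as follows. Section II defines the model and lists the known inequalities that we use. Section III introduces the flow, states the result and estimates the skeleton diagrams. The truncated flow is solved in Sec. IV and compared with the exact theory in Sec. V. Section VI extracts explicit terms and returns to the LPA.

## II. Perturbation theory and the need for error bounds

### A. The model

We consider one real field on a lattice of unit spacing, so that $\Lambda=1$, with action
$$
\sum_x\Big[\tfrac12\sum_{\alpha=0}^3(\varphi_{x+e_\alpha}-\varphi_x)^2+\tfrac12\nu\varphi_x^2+g^2\varphi_x^4\Big]. \tag{2.1}
$$
The coupling is normalized as in [1]. At temperature $T=1/L$, with $L$ even, the lattice is $X_L=(\mathbb Z/L\mathbb Z)\times\mathbb Z^3$. In the vacuum it is $\mathbb Z^4$.

We write $G(x)=\langle\varphi_0\varphi_x\rangle$, $\hat G$ for its Fourier transform, $\chi=\hat G(0)$, and $\hat p^2=\sum_\alpha4\sin^2(p_\alpha/2)$. The free propagator is $C_m=(-\Delta+m^2)^{-1}$. Distances $|x|$ are taken in the maximum norm, and $\langle x\rangle=1+|x|$.

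The theory is massless when $\nu$ equals $\nu_c=\inf\{\nu:\chi<\infty\text{ on }\mathbb Z^4\}$. At this value we define the screening mass and the pressure by
$$
m_D=\sup\Big\{s\ge0:\sum_{x\in X_L}G_L(x)e^{sx_1}<\infty\Big\},\qquad P=f_\infty-f_L. \tag{2.2}
$$
Here $f$ is the free energy per site, and the subscripts $L$ and $\infty$ refer to the two lattices. No expansion enters these definitions.

### B. Correlation inequalities

We use the following standard facts, for which Ref. [16] is a general source.

1. *Griffiths.* $G$ is non-negative. It decreases when $\nu$ is raised or a hopping term is weakened. For $\nu>0$ one has $G\le C_{\sqrt\nu}$, hence $\chi^{-1}\ge\nu$.
2. *Lebowitz.* $0\le\langle\varphi_x\varphi_y;\varphi_u\varphi_v\rangle\le G_{xu}G_{yv}+G_{xv}G_{yu}$. As a consequence, $\chi^{-1}$ is continuous in $\nu$.
3. *Infrared bound.* If $\chi<\infty$, then $0\le\hat G(p)\le1/\hat p^2$. On $\mathbb Z^4$ one also has $G(x)\le C\langle x\rangle^{-2}$, with an absolute constant.
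4. *Simon–Lieb.* If $0\in A$ and $x\notin A$, then $G(x)\le\sum G(u)G(x-v)$. The sum runs over neighbors $u\in A$, $v\notin A$.

Let $\Sigma^{(k)}[G]$ be the sum of the skeleton self-energy diagrams with $k$ vertices. These are the one-particle irreducible diagrams without self-energy insertions. For instance, $\Sigma^{(1)}=12g^2G(0)\delta$ and $\Sigma^{(2)}(x)=-96g^4G(x)^3$. Put $\Sigma_n=\sum_{k\le n}\Sigma^{(k)}$.

Bovier and Felder [14] proved that the partial sums of the skeleton expansion of $\langle\varphi\varphi\varphi\varphi\rangle$, evaluated with the exact $G$, are alternately upper and lower bounds. A proof is given in the Appendix. Inserting these bounds in the Schwinger–Dyson equation $(-\Delta+\nu)G(x)+4g^2\langle\varphi_x^3\varphi_0\rangle=\delta_{x0}$ gives, for every $n$ and whenever $\chi<\infty$,
$$
(-\Delta+\nu+\Sigma_n[G])*G=\delta+E,\qquad |E|\le|\Sigma^{(n+1)}[G]|*G. \tag{2.3}
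$$

## III. Non-perturbative renormalization group

### A. Truncation of the flow

On the lattice we may use the regulator $R_\kappa=\kappa^2$, which shifts $\nu$. The exact flow equation [17] at zero field is then $\partial_\nu f=G(0)/2$. Since $f_\infty-f_L$ vanishes as $\nu\to\infty$,
$$
P=\frac12\int_{\nu_c}^\infty d\nu\,[G_L(0)-G_\infty(0)]. \tag{3.1}
$$

We close the hierarchy as proposed by Blaizot, Pawlowski and Reinosa [10]:
$$
\partial_\kappa\hat\Sigma(p)=-\kappa\int_q\hat G^2(q)\,\Gamma^{(4)}(q,p),\qquad
\Gamma^{(4)}=\mathcal I-\tfrac12\,\mathcal I\,\hat G^2\,\Gamma^{(4)},\qquad
\mathcal I=2\,\frac{\delta\hat\Sigma_n}{\delta\hat G}. \tag{3.2}
$$
They showed that this flow is a total derivative. With the corresponding initial condition it integrates to the gap equation
$$
G^{-1}=-\Delta+\nu_{(n)}+\kappa^2+\Sigma_n[G]. \tag{3.3}
$$
We call this the flow of level $n$. Level one is the Hartree approximation.

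Let
$$
\ell=\ln L,\qquad\mu=L^{-n-2},\qquad\kappa_1=\ell^2/L.
$$
The constant $\nu_{(n)}$ is fixed in the vacuum by requiring $\hat G^{-1}(0)=\mu^2$ at $\kappa=0$. The residual mass $\mu$ lies below all our errors, and no knowledge of $\nu_c$ is needed. The temperature is then turned on at fixed $\nu_{(n)}$.

The pressure $P_{(n)}$ is $\frac12\int_0^{\kappa_1^2}d\kappa^2\,[G_L(0)-G_\infty(0)]$. The mass $m_{(n)}$ is the zero near $s=gT$ of $\hat G_L^{-1}(0,is,0,0)$ at $\kappa=0$.

### B. Statement of the result

**Theorem.** *There are absolute constants $\theta,c>0$, with $c\,\theta\le1/4$, such that the following holds for every $n\ge1$. Let $g$ be small enough, depending on $n$, and let*
$$
g^{-2}\le L\le\exp(g^{-\theta}). \tag{3.4}
$$
*Put $m_*=gT$ on $X_L$ and $m_*=\mu$ on $\mathbb Z^4$. For $0\le\kappa\le\kappa_1$, the flow of level $n$ has a unique solution with $|\hat G|\le5/(\hat p^2+m_*^2)$, and*
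$$
|m_D^2-m_{(n)}^2|\le\ell^{cn}\,g^{n+3}\,T^2, \tag{3.5}
$$
$$
|P-P_{(n)}|\le\ell^{cn}\,(g^{n+4}+g^{2n+2})\,T^4. \tag{3.6}
$$

When $L$ is a power of $1/g$, level two thus gives the exact pressure through order $g^5$. Level five gives it through $g^8$, and gives $m_D^2$ through $g^7$. Both are beyond the orders computed in [5,6].

Equation (2.3) alone does not yield these bounds, because its remainder has size $g^{2n+2}\Lambda^2$ rather than $g^{2n+2}T^2$. We therefore introduce a very high level,
$$
\bar n=\lceil\ell\rceil,
$$
at which the remainder is smaller than any power of $T/\Lambda$. We compare level $n$ with level $\bar n$ in Sec. IV, where the quadratic divergences cancel explicitly. We compare level $\bar n$ with the exact theory in Sec. V.

### C. Elementary analysis of the skeleton diagrams

Constants $C$ and $B$ may depend on $n$. We write $A\lesssim A'$, or $A=\tilde O(A')$, if $|A|\le\ell^cA'$ for some absolute exponent $c$ and small $g$. A quantity is *negligible* if it is $O(L^{-K})$ for every fixed $K$ as $g\to0$ in the range (3.4).

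We consider masses $\mu\le m\le2\kappa_1$, with in addition $m\ge gT/2$ on $X_L$. Define
$$
h(x)=\frac1{\langle x\rangle^2}+\frac T{\langle x\rangle},\qquad
\|f\|=\sum_x|f(x)|e^{6m|x|/5},\qquad
\eta_0=\ell^6g^2,\qquad\eta=\eta_0\Big(1+\frac Tm\Big).
$$
On $\mathbb Z^4$ we set $T=0$ in all formulas, keeping $L$, $\ell$ and $\mu$ unchanged.

We fix $\varepsilon=\ell^{-c_1}$, where $c_1$ exceeds by at least three the exponents hidden in this subsection and in Secs. IV A and IV B. Those exponents do not depend on $c_1$. We then choose $\theta$ so small that $\eta\le\min(\varepsilon,g^{1/2})$.

Let $2\le k\le\bar n+1$, and let each line of a diagram carry a function bounded by $Bh(x)e^{-m|x|/2}$. With $u(R)=\max(1,RT)$, we claim that
$$
\|\Sigma^{(k)}\|\le\sum_{R=1,2,4,\dots}\big[Ck\,g^2u(R)\ln^2(2R)\big]^k\,e^{-mR/10}\,R^{-2}. \tag{3.7}
$$
The proof uses the standard decomposition into scales [18].

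A diagram has $2k-1$ lines, and the combinatorial weights of all diagrams add up to at most $(Ck)^k$. Every proper connected subdiagram has at least four legs. Hence every cut separating the two external vertices contains at least three lines, and by Menger's theorem three line-disjoint paths join these vertices. Distributing the weight $e^{6m|x|/5}$ over the three paths leaves a factor $e^{-m|x_e|/10}$ on each line $e$.

Now restrict each line to a dyadic shell $r_e\le\langle x_e\rangle<2r_e$, and let $R$ be the largest $r_e$. The sum of a line over its shell is at most $Cr_e^2$, and its supremum is at most $Cu(r_e)/r_e^2$. Build a spanning tree by going through the lines in order of increasing $r_e$. We use the sum for the $k-1$ tree lines and the supremum for the $k$ others. Apart from $C^ku(R)^k$, this gives
$$
\prod_{\rm tree}r_e^2\prod_{\rm others}r_e^{-2}=R^{-2}\prod_{j=1}^{2k-2}(r_j/r_{j+1})^{A_j},
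$$
where $A_j$ is the sum of the exponents of the first $j$ lines. A connected component of these lines with $V$ vertices and $I$ lines contributes $4V-2I-4$ to $A_j$. This is its number of legs minus four, so $A_j\ge0$. Counting the choices of the $r_e$ gives (3.7).

If one line is instead bounded by $d\,e^{-m|x|/2}$, the estimate is multiplied by $d\,r_e^2/u(r_e)\le dR^2/u(R)$. Thus $R^{-2}$ is replaced by $d/u(R)$ in (3.7).

We sum over $R$ using $\ln2R\le C\ell(1+mR)^{1/2}$ and $u(R)\le(1+T/m)(1+mR)$. The estimates needed below are as follows.

**(a)** $\|\Sigma^{(k)}\|\lesssim\eta^k$.

**(b)** If one line is bounded by $d\,e^{-m|x|/2}$, then $\|\Sigma^{(k)}\|\lesssim d\,\eta_0\eta^{k-1}$.

**(c)** If one line obeys both bounds, with $d\lesssim L^{-2}$, then $\|\Sigma^{(k)}\|\lesssim L^{-2}\eta_0^2\eta^{k-2}$. This follows from $\min(R^{-2},d)\lesssim L^{-2}u(R)^{-2}$.

**(d)** On $\mathbb Z^4$, $|\Sigma^{(k)}(x)|\lesssim\eta_0^k\langle x\rangle^{-6}e^{-6m|x|/5}$. Indeed, the tree path from $0$ to $x$ has a line with $r_e\ge\langle x\rangle/2k$. At fixed $x$ we use its supremum instead of its sum, which gains $r_e^{-4}$.

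**(e)** If the lines are only known to satisfy $|\hat f|\le B/(\hat p^2+m^2)$, then $\sup|\hat\Sigma^{(k)}|\lesssim\eta^k$. If one of them is bounded instead by $d/(\hat p^2+m^2)^2$, the bound is $d\,\eta^k$. To see this, use the shells $\hat p^2+m^2\sim r^{-2}$. Tree lines have supremum $Cr^2$ and loop lines have sum-integral $Cu(r)/r^2$, so the counting is unchanged.

**(f)** On $\mathbb Z^4$, if the lines are only bounded by $B\langle x\rangle^{-2}$, then $\sum_x|\Sigma^{(k)}|\lesssim\eta_0^k$. If one line is also bounded by $d$, the bound is $(d+\mu^2)\eta_0^k$. This is (3.7) with $m=0$, where for $R>1/\mu$ we use $\ln2R\le C\ell(\mu R)^{1/2k}$.

Estimates (b), (e) and (f) also hold for $k=1$, by inspection. Differences $\Sigma[G]-\Sigma[G']$ are always estimated by replacing one line at a time.

## IV. Solution of the truncated flow

We interpolate between the two levels with a *complex* parameter:
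$$
\Sigma_z=\Sigma_n+z(\Sigma_{\bar n}-\Sigma_n),\qquad|z|\,\eta^{n+1}\le\varepsilon. \tag{4.1}
$$
Crude bounds on this large disc will give, by Cauchy's inequality, accurate bounds on the difference between $z=0$ and $z=1$. We abbreviate
$$
a=\eta^2+|z|\eta^{n+1},\qquad a_0=\eta_0^2+|z|\eta_0^{n+1}.
$$
All fixed points below are uniform limits of iterations, and are therefore analytic in $z$.

### A. Zero-temperature flow

We first construct the vacuum solution $G_m$ with prescribed $\hat G_m^{-1}(0)=m^2$. Let $S$ be the part of $\Sigma_z$ with $k\ge2$. The gap equation reads
$$
G=C_m-K[G]*G,\qquad K(x)=\sum_yS(y)\,[C_m(x-y)-C_m(x)]. \tag{4.2}
$$
Consider even functions with $|G|\le B\langle x\rangle^{-2}e^{-3m|x|/4}$. By (d), $|S(y)|\lesssim a_0\langle y\rangle^{-6}e^{-6m|y|/5}$.

The free propagator is bounded by $C\langle x\rangle^{-2}e^{-7m|x|/8}$, and its second differences by $C\langle x\rangle^{-4}e^{-7m|x|/8}$. For $|y|\le|x|/2$ we symmetrize in $y$ and use the second bound. For $|y|>|x|/2$ we use the first. This gives
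$$
|K(x)|\lesssim a_0\langle x\rangle^{-4}e^{-7m|x|/8}.
$$
Moreover $\sum_y\langle y\rangle^{-4}e^{-m|y|/8}\langle x-y\rangle^{-2}\le C\ell\langle x\rangle^{-2}$. The same estimates hold for differences, so (4.2) is a contraction. Its solution obeys
$$
|G_m-C_m|\lesssim a_0\langle x\rangle^{-2}e^{-3m|x|/4},\qquad
\hat G_m^{-1}(p)=\hat p^2+m^2+\tilde O(a_0|p|^2). \tag{4.3}
$$
The second relation holds for real $p$, and for $p=(0,is,0,0)$ with complex $|s|\le7m/6$.

The bare mass belonging to $G_m$ is $\nu_z(m)=m^2-\hat\Sigma_z[G_m](0)$. To find its dependence on $m$, consider
$$
D=G_m^{-1}-G_\mu^{-1}=[\nu_z(m)-\nu_z(\mu)]\,\delta+\Sigma_z[G_m]-\Sigma_z[G_\mu],
$$
with the norm taken at mass $\mu$. From $G_\mu-G_m=G_m*D*G_\mu$ and the Schwarz inequality, $|G_\mu-G_m|\le C\ell\|D\|e^{-\mu|x|/2}$. By (b), the difference of the self-energies has norm $\tilde O((\eta_0+a_0)\|D\|)$. Since $\hat D(0)=m^2-\mu^2$, we obtain
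$$
\nu_z(m)-\nu_z(\mu)=m^2-\mu^2+\tilde O\big((\eta_0+a_0)m^2\big),\qquad|G_m(0)-G_\mu(0)|\lesssim m^2. \tag{4.4}
$$

### B. Flow at finite temperature

We now solve $G^{-1}=-\Delta+\nu+\Sigma_z[G]$ for any $\nu$ such that
$$
t\equiv\nu-\nu_z(\mu)+\mu^2+g^2T^2-m^2\quad\text{satisfies}\quad|t|\le\eta m^2. \tag{4.5}
$$
Along the flow $\nu=\nu_z(\mu)+\kappa^2$. We then take $m^2=\kappa^2+g^2T^2$ on $X_L$, and $m^2=\kappa^2+\mu^2$ on $\mathbb Z^4$.

Let $H(x)=G_m^{\rm per}(x)=\sum_jG_m(x+jLe_0)$ be the periodized vacuum solution; on $\mathbb Z^4$, $H=G_m$. It is bounded by $Ch\,e^{-3m|x|/4}$. With $G^{-1}=H^{-1}+\Pi$, the gap equation becomes
$$
\Pi=\sigma+\Sigma_z[G]-\Sigma_z[H],\qquad
\sigma=[\nu-\nu_z(m)]\,\delta+\Sigma_z[H]-\Sigma_z[G_m]^{\rm per}. \tag{4.6}
$$

The source $\sigma$ has three parts. By (4.4), the first is
$$
\nu-\nu_z(m)=t-g^2T^2+\tilde O\big((\eta_0+a_0)m^2\big).
$$

The second is the tadpole, $12g^2J(m)+\tilde O(a_0g^2T^2)$. Here
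$$
J(m)=\sum_{j\ne0}C_m(jLe_0)=\frac{T^2}{12}+O(Tm)
$$
is the free thermal tadpole, with $C_m$ taken on $\mathbb Z^4$. Its leading term cancels $-g^2T^2$, and $g^2Tm\le\eta m^2$.

The third part consists of the diagrams with $k\ge2$. Split $G_m$ into its pieces with $|x|<L/2k$ and $|x|\ge L/2k$. If all lines are short, no loop can wind around the thermal circle, and the diagram cancels exactly in $\sigma$. This removes the quadratic divergence. A long line, periodized or not, is bounded by $Ck^2T^2e^{-m|x|/2}$. By (c), the remaining terms have norm $\lesssim T^2\eta_0^2\eta^{k-2}\le m^2\eta^k$.

Altogether, $\|\sigma\|\lesssim(\eta+a)m^2$.

Next take $\|\Pi\|\le m^2/\ell^2$ and put $w=e^{2m|x|/3}$. One has $\sum|wH|\le C/m^2$ and $\sum|wH|^2\le C(\ell+T/m)$. The series $G=H-H*\Pi*H+\cdots$ therefore converges, and the Schwarz inequality gives
$$
\sum_x|wG|\le C/m^2,\qquad|G-H|\le C(\ell+T/m)\,\|\Pi\|\,e^{-2m|x|/3}. \tag{4.7}
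$$
In particular $|G|\le Bh\,e^{-m|x|/2}$. The second bound also holds for the difference of the propagators built from two kernels $\Pi$ and $\Pi'$.

By (b), the map (4.6) thus has Lipschitz constant $\tilde O(\eta+a)$. It has a fixed point, with
$$
\|\Pi-\sigma\|\lesssim(\eta+a)\|\sigma\|,\qquad\|\partial_\nu\Pi\|\le2. \tag{4.8}
$$

For real momenta, $\hat G^{-1}=(\hat p^2+m^2)[1+O(\ell^{-2})]$. This proves existence. If two solutions at $z=0$ obey the bound in the theorem, then by (e) the difference $D$ of their inverses satisfies $\sup|\hat D|\lesssim\eta\sup|\hat D|$, with $\eta$ taken at $m_*$. Hence $D=0$.

### C. Dependence of the mass and the pressure on the level

For complex $|s|\le7m/6$, Eq. (4.3) and the bound on $\Pi$ give
$$
\Gamma_z(s)\equiv\hat G_L^{-1}(0,is,0,0)=m^2-s^2+O(m^2/\ell^2). \tag{4.9}
$$
By Rouché's theorem, $\Gamma_z$ has exactly one zero $s_z$ in $|s-m|<m/10$. It is analytic and bounded by $2m$ on the disc (4.1), whose radius is $\varepsilon\eta^{-n-1}\ge2$. At $\kappa=0$ we have $m=gT$ and $\eta\le2\ell^6g$. Cauchy's inequality gives
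$$
|s_1^2-s_0^2|\lesssim m^2\eta^{n+1}\le\ell^{cn}g^{n+3}T^2,\qquad s_0=m_{(n)}. \tag{4.10}
$$

For the pressure, let $Q_z(\kappa)=G_L(0)-G_\infty(0)$ and $m^2=\kappa^2+g^2T^2$. We decompose
$$
Q_z=[G_L(0)-H(0)]+[H(0)-G_m(0)]+[G_m(0)-G_\infty(0)].
$$
The first bracket is $\tilde O(m^2+Tm)$ by (4.7). The second is $J(m)+\tilde O(a_0T^2)$, and on the disc $a_0\le2(\eta_0/\eta)^2\le2m^2/T^2$. The third is $\tilde O(m^2)$, by (4.4) and by (4.7) in the vacuum.

Since $m\lesssim T$, we find $|Q_z-J(m)|\lesssim Tm$ on the whole disc. As $J$ does not depend on $z$, it follows that $|Q_1-Q_0|\lesssim Tm\,\eta^{n+1}$. Integrating along the flow,
$$
\int_0^{\kappa_1^2}d\kappa^2\,|Q_1-Q_0|\lesssim T\eta_0^{n+1}\int_{gT}^{2\kappa_1}dm\,m^2\Big(1+\frac Tm\Big)^{n+1}\le\ell^{cn}(g^{n+4}+g^{2n+2})T^4. \tag{4.11}
$$
The two powers of $g$ come from the soft and the hard ends of the flow.

## V. Comparison with the exact theory

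A bar now denotes the solution at $z=1$, and $\bar\nu=\nu_{z=1}(\mu)$. The symbol $G$ is reserved for the exact propagator.

### A. Propagator

Suppose first that $|\nu|\le1$ and $\chi^{-1}\ge m_*^2/4$. The infrared bound and $\hat G\le\chi$ give $\hat G\le5/(\hat p^2+m_*^2)$, so (e) applies with mass $m_*$.

All diagrams of a given order have the same sign in position space. Therefore
$$
\sum_x|\Sigma^{(\bar n+1)}[G]|=|\hat\Sigma^{(\bar n+1)}[G](0)|\lesssim\eta^{\bar n+1}\le L^{-\frac12\ln(1/g)},
$$
which is negligible. Since $\chi$ is bounded by a fixed power of $L$, Eq. (2.3) gives
$$
\hat G^{-1}=\hat p^2+\nu+\hat\Sigma_{\bar n}[G]+\text{negligible}.
$$

Let $\bar G$ be a solution from Sec. IV B with $m\ge m_*$ and bare mass $\nu'$, and put $D=\hat G^{-1}-\hat{\bar G}^{-1}$. Then $|\hat G-\hat{\bar G}|\le10\sup|D|/(\hat p^2+m_*^2)^2$. By (e), the two self-energies differ by at most $\frac14\sup|D|$. Consequently
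$$
\sup_p|D(p)-(\nu-\nu')|\le\tfrac13|\nu-\nu'|+\text{negligible}. \tag{5.1}
$$

We can now remove the assumption on $\chi$. Suppose that $\chi^{-1}(\nu')<m_*^2/4$. By continuity, there is a $\nu\in(\nu',1]$ with $\chi^{-1}(\nu)=m_*^2/4$. Since $\hat{\bar G}^{-1}(0)\ge m_*^2/2$, we would have $D(0)\le-m_*^2/4$. But (5.1) shows that $D(0)$ is positive up to a negligible term, which is a contradiction.

The exact theory is therefore screened. Taking $\nu=\nu'$ in (5.1), we obtain on both lattices
$$
\sup_p|\hat G(p)-\hat{\bar G}(p)|\ \text{ is negligible.} \tag{5.2}
$$

### B. Critical point

In the vacuum, (5.2) gives $0<\chi^{-1}(\bar\nu)\le2\mu^2$, so $\nu_c\le\bar\nu$. We need the converse estimate.

Take $\nu_c<\nu\le\bar\nu$, and let $\bar G=G_\mu$. Put
$$
A=-\Delta+\nu+\Sigma_{\bar n}[G],\qquad\bar A=\bar G^{-1},\qquad d=\sup_x|G-\bar G|.
$$
From (2.3),
$$
G-\bar G=\bar G*(\bar A-A)*G+\bar G*E.
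$$
The pointwise infrared bound allows us to use (f). It shows that $\sup|E|$ is negligible, and hence so is the last term. Since $\int_p|\hat{\bar G}|\,\hat G\le C\ell$,
$$
d\lesssim\sup_p|\hat{\bar A}-\hat A|+\text{negligible}.
$$

Summing (2.3) over $x$ and dividing by $\chi$ gives $\hat A(0)=\chi^{-1}+\text{negligible}$, however large $\chi$ may be. Thus $|\hat{\bar A}(0)-\hat A(0)|\le3\mu^2$. The momentum dependence of $\hat{\bar A}-\hat A$ comes only from the self-energies. By (f), their difference is $\tilde O(\eta_0(d+\mu^2))$.

It follows that $d\lesssim\mu^2+\eta_0d$, so $d\lesssim\mu^2$. The relation at $p=0$ then gives $\bar\nu-\nu\lesssim\mu^2$. Letting $\nu$ decrease to $\nu_c$,
$$
0\le\bar\nu-\nu_c\lesssim\mu^2. \tag{5.3}
$$

### C. Mass

We work on $X_L$ at $\nu=\nu_c$, with $m=gT$. Condition (4.5) holds by (5.3), so $\bar G$ exists and (5.2) applies. To locate the pole we must extend (5.2) to imaginary momenta.

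Let $F(y)=\sum_{x:\,x_1=y}G(x)$. The Simon–Lieb inequality for the set $\{|x_1|\le b\}$ gives
$$
F(y)\le F(b)\,[F(y-b-1)+F(y+b+1)],\qquad y>b.
$$
Iterating,
$$
F(y)\le\chi\,[2F(b)]^{\lfloor|y|/(b+1)\rfloor}. \tag{5.4}
$$

By (4.7) and (5.2), $F(b)\le Cm^{-2}e^{-2mb/3}+\text{negligible}$, where $m^{-2}\le L^3$. For $b=\lceil60\ell/m\rceil$ this gives $2F(b)\le e^{-3m(b+1)/5}$. We apply (5.4) in the three spatial directions and use $mL\le1$ in the fourth. The result is
$$
G(x)\le L^{41}e^{-3m|x|/5}.
$$
The same bound holds for $|\bar G|$. A geometric mean with (5.2) shows that $|G-\bar G|$ is at most a negligible multiple of $h\,e^{-m|x|/2}$. By (a), both $\|\Sigma_{\bar n}[G]-\Sigma_{\bar n}[\bar G]\|$ and $\|\Sigma^{(\bar n+1)}[G]\|$ are then negligible.

Put $\chi(s)=\sum_xG(x)e^{sx_1}$. Multiplying (2.3) by $e^{sx_1}$ and summing gives
$$
1/\chi(s)=\bar\Gamma(s)+\text{negligible},\qquad0\le s<\min(m_D,7m/6). \tag{5.5}
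$$
By (4.9), $\bar\Gamma$ changes sign at its zero $\bar s$, with slope $-2m[1+O(\ell^{-2})]$. The left side of (5.5) is positive, so $m_D\le\bar s+\text{negligible}$.

Conversely, $2F(b)\ge e^{-m_D(b+1)}$ for every $b$, since otherwise (5.4) would give a decay rate larger than $m_D$. Hence $\chi(s)\to\infty$ as $s\uparrow m_D$, and $\bar\Gamma(m_D)$ is negligible. This shows that $m_D-\bar s$ is negligible.

Finally, by (4.8) and (5.3), moving $\nu$ from $\nu_c$ to $\bar\nu$ changes $\bar s^2$ by $\tilde O(\mu^2)$. Together with (4.10), this proves (3.5).

### D. Pressure

We split the integral (3.1) at $\bar\nu$ and at $\bar\nu+\kappa_1^2$. The first piece is $\tilde O(\mu^2)$ by (5.3), and $\mu^2\le g^{2n+2}T^4$. By (5.2), the second piece equals $\frac12\int d\kappa^2\,Q_1$ up to a negligible term.

For the third piece, switch off the hopping terms that cross the boundary of the strip $-L/2<x_0\le L/2$. Both lattices then reduce to the same strip. The Lebowitz and Griffiths inequalities bound the change of $\langle\varphi_0^2\rangle$ in this process, and give
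$$
|G_L(0)-G_\infty(0)|\le W_L+W_\infty,\qquad W=\sum_{|x_0|\ge L/2-1}G(x)^2.
$$
At $\nu=\bar\nu+\kappa_1^2$ we have $|\bar G|\le Bh\,e^{-\kappa_1|x|/2}$ with $\kappa_1L=\ell^2$. By (5.2) and Parseval's identity, $W$ is negligible there.

Now $W$ decreases with $\nu$, and for $\nu\ge1$ one has $G\le C_{\sqrt\nu}\le\nu^{-1}(8/9)^{|x|}$. The third piece is therefore negligible. With (4.11), this proves (3.6) and completes the proof of the theorem.

## VI. Perturbative expansion

At $z=0$, each iteration of (4.2) or (4.6), and each term of the series in $\Pi$, gains at least a factor $\tilde O(g)$. Thus finitely many lattice Feynman diagrams with free massive propagators give the exact $P$ and $m_D$ to any prescribed power of $g$. This is the sense in which resummed perturbation theory is asymptotic.

Rewriting these diagrams in terms of the $\overline{\rm MS}$ coupling is an ordinary perturbative calculation, which we do not repeat. We work out only the first terms.

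### A. Pressure

At level one and $\kappa=0$, the propagator is free, with a mass $M$ given by
$$
M^2-\mu^2=12g^2[J(M)+C_M(0)-C_\mu(0)]
=12g^2\Big[\frac{T^2}{12}-\frac{TM}{4\pi}-\frac{M^2\ell}{8\pi^2}+O(M^2)\Big].
$$
Lattice artifacts, of order $T^4$, are included in the error because $T\le g^2$. The solution is
$$
M^2=g^2T^2\Big[1-\frac{3g}\pi-\frac{3g^2\ell}{2\pi^2}+O(g^2)\Big]. \tag{6.1}
$$

At this level, the flow of the free energy integrates to $f=\frac12\int_p\ln(\hat p^2+M^2)-3g^2G(0)^2$. The boundary term at $\kappa_1$ is negligible. Subtracting the vacuum value and using the gap equation,
$$
P_{(1)}=\frac{\pi^2T^4}{90}-\frac{M^2T^2}{24}+\frac{M^3T}{12\pi}+\frac{M^4}{48g^2}+O(g^4\ell\,T^4).
$$
By (3.6), the exact pressure is
$$
P=T^4\Big[\frac{\pi^2}{90}-\frac{g^2}{48}+\frac{g^3}{12\pi}+\tilde O(g^4)\Big]. \tag{6.2}
$$
The plasmon term reproduced by the LPA in [1] is thus a property of the functional integral itself.

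### B. Thermal mass through order $g^4\ln g$

At level two we take $m=M$ as the reference mass, which (4.5) allows. The gap equation for $M$ cancels the first two parts of $\sigma$ up to $\tilde O(g^6T^2)$. By (4.3) and (c), we may replace $G_M$ by $C_M$ in the sunset diagram. Equation (4.8) then gives
$$
m_{(2)}^2=M^2-96g^4\Big[\sum_{X_L}(C_M^{\rm per})^3e^{sx_1}-\sum_{\mathbb Z^4}C_M^3e^{sx_1}\Big]_{s=m_{(2)}}+\tilde O(g^5T^2).
$$

For $|x|\le L/2$ we have $C_M^{\rm per}=C_M+T^2/12+O(TM+T^3\langle x\rangle)$. Since $\sum_{|x|\le L/2}C_M^2=\ell/8\pi^2+O(1)$, this region contributes $T^2\ell/32\pi^2+O(T^2)$ to the bracket.

At larger spatial distances $r$, the static propagator $Te^{-Mr}/4\pi r$ dominates. It contributes $T^2\ln(1/g)/16\pi^2+O(T^2)$.

Using (6.1) and (3.5), we obtain for the exact screening mass
$$
m_D^2=g^2T^2\Big[1-\frac{3g}\pi-\frac{9g^2}{2\pi^2}\ln\frac\Lambda T+\frac{6g^2}{\pi^2}\ln g+O(g^2)\Big]. \tag{6.3}
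$$
The first logarithm converts the bare coupling to $g^2(2\pi T)$, with the correct one-loop $\beta$-function. The second agrees with the formal result of Braaten and Nieto [3].

### C. The local potential approximation at order $g^4\ln g$

One may ask whether a better regulator would let the LPA reproduce (6.3). We answer this by a perturbative expansion of the LPA flow, of the kind used in [1]. This subsection is not part of the theorem.

Let $c_\kappa(q)=1/(q^2+R_\kappa(q))$ be the static propagator for a regulator $R_\kappa(q)=\kappa^2r(q/\kappa)\ge0$. We assume that the three dimensional integrals
$$
I_1=\int_q\Big(\frac1{q^2}-c_\kappa\Big)\propto\kappa,\qquad I_2=\int_qc_\kappa^2\propto\frac1\kappa
$$
are finite. For $gT\ll\kappa\ll T$, the LPA gives
$$
\partial_\kappa m_\kappa^2=-12g_\kappa^2T\,(\partial_\kappa I_1+m_\kappa^2\,\partial_\kappa I_2+\cdots).
$$
The leading $\kappa$-dependence is $g_\kappa^2=g^2-36g^4TI_2$ and $m_\kappa^2=g^2T^2-12g^2TI_1$. At order $g^4$, the terms proportional to $1/\kappa$ add up to $(432-144)g^4T^2I_1I_2/\kappa$. The LPA mass squared therefore contains $288\,I_1I_2\,g^4T^2\ln g$.

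For any $k>0$, the function $c^2-2c/k^2$ is minimized on $0\le c\le1/q^2$ by $c=\min(k^{-2},q^{-2})$. Evaluating the integrals at this minimum gives $I_2+2I_1/k^2\ge4/(3\pi^2k)$. The choice $k=3\pi^2I_1$ yields $I_1I_2\ge2/(9\pi^4)$, so
$$
288\,I_1I_2\ \ge\ \frac{64}{\pi^4}=\frac{32}{3\pi^2}\cdot\frac6{\pi^2}. \tag{6.4}
$$
Equality holds only for Litim's regulator [19], the one used in [1]. The LPA thus overestimates the coefficient in (6.3) by at least 8%. A change of scheme $g^2\to g^2+O(g^4)$ cannot repair this.

## VII. Conclusions

We have shown that closed flow equations give the pressure and the screening mass of hot massless $\varphi^4$ theory to any order in $g$. The errors are measured against the exact lattice theory, and they depend on the cut-off only through logarithms. This extends the agreement found in [1], which held through order $g^3$ and referred to a formal series. It also shows that, for these two static quantities and in the range (3.4), resummed perturbation theory misses no contribution of finite order in $g$. The real-time questions raised in [12] are not addressed.

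The result has limitations. It is proved for one field component, since it rests on correlation inequalities. The cut-off may be exponentially large, but (3.4) stays well below the Landau scale $\ln(\Lambda/T)\sim g^{-2}$. Finally, we have not estimated how small $g$ must be. The smooth extrapolation to $g\sim1$ observed in [1,9] therefore remains a numerical finding.

## Appendix: Skeleton inequalities

For completeness we give a short proof of the result of [14], using the random walk method of [13,20].

Consider any finite ferromagnetic model with interaction $g^2\varphi_x^4$ and site-dependent masses. For $t_x\ge0$, let the label $t$ denote the model with $\varphi_x^2$ replaced by $\varphi_x^2+2t_x$ in the one-site terms. Let $Z(t)$ be the ratio of the two partition functions. Differentiating with respect to $t$ gives
$$
G^t_{xy}=G_{xy}-4g^2\sum_vt_v\int_0^1d\alpha\,\langle\varphi_x\varphi_y;\varphi_v^2\rangle_{\alpha t}. \tag{A1}
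$$

The random walk representation [13,20] provides positive measures $d\rho_{xy}(t)$ such that
$$
\langle\varphi_x\,\mathcal O\rangle=\sum_y\int d\rho_{xy}(t)\,Z(t)\Big\langle\frac{\partial\mathcal O}{\partial\varphi_y}\Big\rangle_t,\qquad t_v\,d\rho_{xy}=d\rho_{xv}*d\rho_{vy}.
$$
Define $F_j=\int\prod_{i\le j}d\rho_{x_iy_i}(t_i)\,Z(t_1+\dots+t_j)$. Then $F_1=G$, the four-point function is the sum of $F_2$ over the three pairings, and
$$
F_{j+1}=\int d\rho(t)\,Z(t)\,F_j^t. \tag{A2}
$$
Moreover, the integral of $Z(t)$ times a monomial of degree $r$ in $t$ is a sum of functions $F_{r+1}$.

Say that a series $\sum(-g^2)^kc_k$, with $c_k\ge0$, *envelops* $f\ge0$ to order $n$ if its partial sums up to order $n$ are alternately upper and lower bounds on $f$. This property is preserved when each $c_k$ is replaced by a series that envelops it to order $n-k$. It is also preserved under positive combinations and under products.

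We show by induction on $n$ that, in every model, each $F_j$ and $G^t$ are enveloped to order $n$. The coefficients are universal polynomials with non-negative weights, in $G$ for $F_j$ and in $(G,t)$ for $G^t$. The leading terms are $\prod_iG_{x_iy_i}$ and $G$. For $n=0$ this follows from $G^t\le G$ and (A2).

Assume the statement at order $n$. The truncated correlation in (A1) is non-negative, and it is enveloped to order $n$ in terms of $G^{\alpha t}$, with leading term $2G^{\alpha t}_{xv}G^{\alpha t}_{yv}$. We substitute the series for $G^{\alpha t}$ and integrate over $\alpha$. This envelops $G^t$ to order $n+1$.

For $F_j$ we use a second induction on $j$, starting from $F_1=G$. In (A2), we expand $F_j^t$ in terms of $G^t$, and then in terms of $(G,t)$, to order $n+1$. The leading term integrates exactly to a product of propagators. Every other term carries a factor $g^2$ and integrates to functions $F_r$, which are needed only to order $n$. This completes the induction.

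The resulting series is an asymptotic expansion of the four-point function in terms of the full propagator. Such an expansion is unique, because at $g=0$ the propagator ranges over an open set of symmetric matrices as the couplings vary. It therefore coincides with the skeleton expansion. The inequalities pass to infinite volume by monotone convergence.
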